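\documentclass{amsart}
\usepackage{amsmath,amssymb,fullpage}
\usepackage[utf8]{inputenc}
\newcommand{\R}{\mathbb R}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\Om}{\Omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\jx}{\langle x\rangle}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\title{The exact range of Pleijel's theorem for Schr\"odinger operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We count the nodal domains of eigenfunctions of $-\Delta+V$ on $\R^d$, $d\ge2$, when $V$ and $\nabla V$ obey power bounds at infinity. Charron and L\'ena obtained Pleijel's asymptotic inequality under a condition on the exponents that depends on the dimension. We prove it, with a smaller constant, under a weaker, dimension-free condition, and we show that this condition is necessary. We also find all exponents for which equality in Courant's theorem can occur only finitely often. For a potential lying between two growing powers this is always so, without any regularity, and we obtain the sharp order of the nodal deficiency. On the other hand, we construct smooth confining potentials, and smooth potentials of Coulomb size, with infinitely many Courant-sharp eigenvalues.
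\end{abstract}

\maketitle

\section{Introduction}

\subsection{Setting}

Let $d\ge2$ and let $H_V=-\Delta+V$ be defined on $\R^d$ by its quadratic form. Throughout, $V$ is real, measurable, bounded below near infinity, and locally bounded outside a finite set $X$. Near each $y\in X$ we require $|V(x)|\le C|x-y|^{-\beta}$ for some $\beta<2$.

Let $\la_1\le\la_2\le\cdots$ be the eigenvalues below the essential spectrum, and let $f_n$ be any real eigenfunction for $\la_n$. We write $\mu(f)$ for the number of nodal domains of $f$, that is, of components of $\{f\ne0\}$. Courant's theorem says that the \emph{nodal deficiency} $n-\mu(f_n)$ is nonnegative. When it vanishes for some $f_n$, the eigenvalue $\la_n$ is called \emph{Courant-sharp}.

\subsection{Past results}

For the Dirichlet Laplacian on a bounded domain, Pleijel \cite{Ple} and B\'erard and Meyer \cite{BM} proved
\begin{equation}\label{pleijel}
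\limsup_{n\to\infty}\frac{\mu(f_n)}n\le\gamma_d:=\frac{(2\pi)^d}{w_d^2\,j_{d/2-1}^d}<1 .
\end{equation}
Here $w_d$ is the volume of the unit ball and $j_\nu$ is the first positive zero of $J_\nu$. In particular, only finitely many eigenvalues are Courant-sharp. The constant was lowered slightly by Bourgain \cite{Bou}, Steinerberger \cite{Ste} and Donnelly \cite{Don}. Neumann and Robin conditions are treated in \cite{Pol,Len,HS}, and degenerate elliptic operators in \cite{FH}.

For Schr\"odinger operators, \eqref{pleijel} was obtained for the harmonic oscillator in \cite{Cha} and for radial potentials in \cite{CHH}. The most general result we know is that of Charron and L\'ena \cite{CL}. They prove \eqref{pleijel} for non-radial potentials satisfying power bounds, provided the exponents obey condition \eqref{old} below.

\subsection{Aim of this paper}

The sharpness of that condition is left open in \cite{CL}, as is the case of potentials for which Weyl's law fails. We determine exactly which exponents give \eqref{pleijel}, which give $\limsup\mu(f_n)/n<1$, and which give finitely many Courant-sharp eigenvalues. We also show that the last property is false for general confining potentials.

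\subsection{Main results}

We use the two classes of \cite{CL}. In both, $V$ is $C^1$ near infinity and the inequalities are required for large $|x|$, with some constants $C_1,C_2,C_3>0$.

\begin{definition}\label{cases}
Case A: $0<a\le b\le c+1$ and
\[C_1|x|^a\le V(x)\le C_2|x|^b,\qquad|\nabla V(x)|\le C_3|x|^c .\]
Case B: $0<a\le b<2$, $0<c\le a+1$ and
\[-C_1|x|^{-a}\le V(x)\le-C_2|x|^{-b},\qquad|\nabla V(x)|\le C_3|x|^{-c}.\]
\end{definition}

The restrictions $b\le c+1$ and $c\le a+1$ lose nothing. By integrating the gradient bound, one can replace $b$ by $\min(b,c+1)$ in Case A, and $a$ by $\max(a,c-1)$ in Case B. We put $s=1$ in Case A, $s=-1$ in Case B, and
\[\sigma=s\Big(\frac a2-\frac c3\Big),\qquad\kappa=1-\frac ab-\max(\sigma,0),\qquad D_\la=|\la|^{\frac d2+\frac{sd}b}.\]
The replacements just described do not increase $\kappa$. In both cases the hypothesis of \cite{CL} reads
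\begin{equation}\label{old}
\sigma>d\,(1-a/b),
\end{equation}
whereas $\kappa<0$ means $\sigma>1-a/b$. For example, the exponents $(2,\frac52,\frac32)$ in Case A have $\kappa<0$, but they satisfy \eqref{old} only for $d=2$.

\begin{theorem}\label{thm1}
There is a constant $\gamma_d^*<\gamma_d$, defined in \eqref{gstar}, such that in Cases A and B with $\kappa<0$,
\[\limsup_{n\to\infty}\frac{\mu(f_n)}n\le\gamma_d^* .\]
\end{theorem}

\begin{theorem}\label{thm2}
Fix Case A or B and its exponents. If $\kappa>0$, the class contains a smooth potential with $\limsup\mu(f_n)/n=1$ for a suitable choice of the $f_n$. If $\kappa=0$, it contains smooth potentials for which this upper limit is arbitrarily close to $1$.
\end{theorem}

A weaker form of Pleijel's theorem survives beyond the range of Theorem \ref{thm1}.

\begin{theorem}\label{thm3}
In Case A, and in Case B with $c>3b/2$, there is $C>0$ such that
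\[n-\mu(f_n)\ge C^{-1}D_{\la_n}\qquad\text{for all large }n.\]
In Case A no regularity is needed: it suffices that $|V(x)|\le C_2|x|^b$ for large $|x|$ and that $H_V\ge C_1|x|^a-C_4$ in the sense of forms.
\end{theorem}

The order $D_{\la_n}$ is optimal for every choice of exponents; see Section \ref{sec52}. The last assertion covers $V=x_1^2x_2^2$ on $\R^2$, for which $H_V\ge|x|/2$ and the eigenvalue asymptotics are non-classical \cite{Sim}.

\begin{theorem}\label{thm4}
In every dimension $d\ge2$, there are smooth potentials with infinitely many Courant-sharp eigenvalues of each of the following kinds:
\begin{enumerate}
\item[(i)] $V$ is in Case B with $a=b$ and $c=3b/2$, for any given $b\in(0,2)$;
\item[(ii)] $V(x)\to+\infty$ as $|x|\to\infty$.
\end{enumerate}
\end{theorem}

Together, these theorems give a complete classification.

\begin{corollary}\label{cor}
Fix Case A or B and its exponents, and consider all potentials in this class.
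\begin{enumerate}
\item[(i)] They all satisfy \eqref{pleijel} if and only if $\kappa<0$.
\item[(ii)] They all satisfy $\limsup\mu(f_n)/n<1$ if and only if $\kappa\le0$ and, in Case B, $c>3b/2$.
\item[(iii)] In Case A they all have finitely many Courant-sharp eigenvalues. In Case B this holds if and only if $c>3b/2$.
\end{enumerate}
\end{corollary}

\subsection{Constraints and conditions}

The conditions on the exponents are optimal, but we do not find the best constant in Theorem \ref{thm1}. As far as we know, the analogous question is open even for the planar Dirichlet Laplacian, where the value $2/\pi$ is conjectured \cite{Pol}. Theorem \ref{thm4}(ii) shows that Theorem \ref{thm3} needs some growth hypothesis. We do not find the weakest one.

\subsection{Outline of the proof}

Theorem \ref{thm1} is proved in Section \ref{sec3} by the localization method of \cite{Len,CL}. We compare the nodal count with the eigenvalue count in each cube separately, so that the error is only a bounded amount per cube. The gain in the constant is the argument of \cite{Bou,Ste,Don}.

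Theorem \ref{thm3} is proved in Section \ref{sec4}. There $N(\la)$, the number of eigenvalues below $\la$, may jump violently, so no loss in the energy is allowed. We add Dirichlet modes of a large cube to the test functions in Courant's proof. Related variational arguments appear in \cite{AHH}, and the deficiency is interpreted as a Morse index in \cite{BKS,CJM}. The difficulty is that many nodal domains may enter the cube. We handle them with the Remez inequality of Logunov and Malinnikova \cite{LM}.

Theorem \ref{thm2} is proved in Section \ref{sec5} by inserting many small wells, each of which adds one nodal domain and at most one eigenvalue. Oscillating potentials were used by Rozenblum \cite{Roz} to violate Weyl's law; see also \cite{BDY}. Theorem \ref{thm4} is proved in Section \ref{sec6}. Part (i) is a Perron--Frobenius argument. Part (ii) uses Runge approximation to prescribe nodal sets, as in \cite{EP}. Technical lemmas are proved in the appendices.

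\section{Preliminary results}

\subsection{Nodal pieces and counting functions}

The letter $C$ denotes positive constants that may change from line to line. We write $\|\cdot\|_S$ for the norm of $L^2(S)$, $tB$ for the concentric dilate of a ball or cube $B$, and $\jx=(1+|x|^2)^{1/2}$. In Cases A and B we put $\La=|\la|^s$, which tends to $\infty$ along the eigenvalues.

The \emph{index} of a form is the maximal dimension of a subspace on which it is negative definite. The \emph{nonpositive index} is defined likewise. Thus $N(\la)$ is the index of
\[q(u,v)=\int\nabla u\cdot\nabla v+(V-\la)uv,\qquad q(u)=q(u,u).\]

Let $f$ be an eigenfunction with eigenvalue $\la$. It is continuous and, by unique continuation, does not vanish on any open set. For each nodal domain $\Om$, the \emph{nodal piece} $f_\Om=f\mathbf 1_\Om$ belongs to the form domain. Let $\mathcal E$ be the span of the nodal pieces. Testing the equation against $\chi^2f_\Om$ gives, for bounded Lipschitz $\chi$,
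\begin{equation}\label{ims}
q(\chi u)=\int|\nabla\chi|^2u^2\qquad(u\in\mathcal E).
\end{equation}
In particular $q$ vanishes on $\mathcal E\times\mathcal E$. Courant's theorem reads $\mu(f)\le N(\la)+1$.

We use two more standard facts. For every ball $B$,
\begin{equation}\label{formbd}
\int_B|V|u^2\le\frac12\int|\nabla u|^2+C_B\int u^2 .
\end{equation}
On a cube of side $\ell$ where $\la-V\le\tau$, $\tau\geq0$, the form $q$ with Neumann conditions has index at most $C(1+\ell^d\tau^{d/2})$.

\subsection{The partition constant}

Let $N_0(t)$ count the Dirichlet eigenvalues of the unit cube below $t$, so that $N_0(t)\sim\mathcal W_dt^{d/2}$ with $\mathcal W_d=(2\pi)^{-d}w_d$. Let $P(t)$ be the maximal number of disjoint open subsets of this cube whose first Dirichlet eigenvalue $\la_1^D$ is at most $t$. The Faber--Krahn inequality $\la_1^D(\Om)\ge K_d|\Om|^{-2/d}$ gives
\begin{equation}\label{fk}
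P(t)\le K_d^{-d/2}t^{d/2}=\gamma_d\mathcal W_dt^{d/2}.
\end{equation}
We define
\begin{equation}\label{gstar}
\gamma_d^*=\limsup_{t\to\infty}P(t)/N_0(t).
\end{equation}
The next lemma is essentially known \cite{Bou,Ste,Don}. All lemmas of this section are proved in Appendix \ref{appA}.

\begin{lemma}\label{lemgap}
$\gamma_d^*<\gamma_d$.
\end{lemma}

\subsection{Propagation of smallness}

The Carleman estimate of \cite{BK} gives the following three-ball inequality; see \cite[Proposition 2.5]{Bak} for a stronger form. If $B$ has radius $r$ and $|\Delta u|\le M|u|$ in $4B$, then
\begin{equation}\label{3ball}
\|u\|_{2B}\le e^{C(1+Mr^2)}\|u\|_B^\alpha\|u\|_{4B}^{1-\alpha},
\end{equation}
where $C$ and $\alpha\in(0,1)$ depend only on $d$. We also need a version for measurable sets. Put $r_0=1/(160d^2)$ and $B^*=40d^2B$.

\begin{lemma}\label{lemremez}
Let $B$ have radius at most $r_0$, let $|W|\le2$ on $B^*$, and let $u\in H^1(B^*)$ satisfy $\|(\Delta+W)u\|_{H^{-1}(B^*)}\le\eta$. Write $[u]_S=\eta+\|u\|_S$. For every $E\subset B$ of positive measure,
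\[[u]_B\le C[u]_E^\theta\,[u]_{B^*}^{1-\theta},\qquad\theta=\frac1{C\log(2|B|/|E|)},\]
where $C$ depends only on $d$.
\end{lemma}

\subsection{Modifying a potential}

Let $\mathcal O$ be a ball or $\R^d$. Let $F$ be a smooth function on $\overline{\mathcal O}$ for which $\Delta F/F$ extends to a smooth function that is bounded below. Consider, with no boundary condition,
\[q_F(u)=\int_{\mathcal O}|\nabla u|^2+\frac{\Delta F}Fu^2 .\]
A \emph{multiplier} is a smooth function $\omega\ge1$ such that $\omega-1$ has compact support in $\mathcal O\cap\{F\ne0\}$.

\begin{lemma}\label{lemmult}
\begin{enumerate}
\item[(i)] Assume that the form domain of $q_F$ embeds compactly in $L^2$. Let the multipliers $\omega_k$ tend to $\infty$ locally uniformly on an open set $G\subset\{F\neq0\}$. Suppose that $q_F$ has nonpositive index at most $n$ on $\{u:u/F\text{ is locally constant on }G\}$. Then $q_{\omega_kF}$ has nonpositive index at most $n$ for large $k$.
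\item[(ii)] Let $F$ be an eigenfunction of $H_V$, $V$ smooth, with eigenvalue $\la$ below the essential spectrum. Let $0\le g\in C_c^\infty(\{F\ne0\})$, $g\not\equiv0$, and $F_t=(1+tg)^{1/2}F$. For all but finitely many $t\ge0$, the potential $\la+\Delta F_t/F_t$ has $\la$ as a simple eigenvalue, with no more eigenvalues below it than $V$ has.
\end{enumerate}
\end{lemma}

Call a nodal domain of $f$ \emph{stable} if it is bounded and $\nabla f\ne0$ on its boundary.

\begin{lemma}\label{lemstab}
Let $V$ be smooth, and let $\la=\la_n$ be a simple eigenvalue whose eigenfunction has $m$ stable nodal domains. Suppose that $V\ge\la+\delta$ near infinity, with $\delta>0$. There is $R_0$ with the following property. Let $R\ge R_0$, and let $\tilde V$ be smooth, equal to $V$ on $B(0,R)$ and at least $\la+\delta$ outside. Then the $n$-th eigenvalue of $H_{\tilde V}$ is within $\delta$ of $\la$ and has an eigenfunction with at least $m+1$ nodal domains.
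\end{lemma}

\section{Pleijel's bound for \texorpdfstring{$\kappa<0$}{negative kappa}}\label{sec3}

\subsection{Construction of the partition}

Assume $\sigma>0$ and put $r(x)=\jx^{-sc/3}$. The exponent is less than $1$, so $r$ is Lipschitz. Moreover $r^{-2}=o(|x|^{sa})$ at infinity.

Tile $\R^d$ by the maximal dyadic cubes $Q$ whose side satisfies $\ell_Q\le\eps_0\inf_Qr$. For a small fixed $\eps_0$ we have $r\asymp\ell_Q$ on $2Q$, and the cubes $2Q$ have bounded overlap. Apart from finitely many \emph{central} cubes, the gradient bound gives
\[\operatorname{osc}_{2Q}V\le C\ell_Q^{-2}.\]
Given $\delta\in(0,1)$, choose $\chi_Q\in C_c^\infty((1+\delta)Q)$ with $\sum\chi_Q^2=1$ and $\Gamma:=\sum|\nabla\chi_Q|^2\le C_\delta r^{-2}$.

\subsection{Nodal count estimates}

\begin{lemma}\label{lemcount}
Let $\sigma>0$ and $\delta>0$. As $\La\to\infty$, every eigenfunction $f$ with eigenvalue $\la$ satisfies
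\[\mu(f)\le(\gamma_d^*+\delta)N(\la)+\big(C_\delta\La^{d\kappa/a}+o(1)\big)D_\la .\]
\end{lemma}

\begin{proof}
Let $\Om$ be a nodal domain. By \eqref{ims},
\[\sum_Qq(\chi_Qf_\Om)=\int\Gamma f_\Om^2=\sum_Q\int\Gamma(\chi_Qf_\Om)^2 .\]
These sums are finite because $\Gamma\le C_\delta(1+|V|)$. Hence we can assign to $\Om$ a cube $Q$ for which $u=\chi_Qf_\Om$ is nonzero and
\begin{equation}\label{assign}
\int|\nabla u|^2\le\int(\la-V+\Gamma)u^2 .
\end{equation}
By \eqref{formbd} and \eqref{fk}, the central cubes receive at most $C_\delta(1+|\la|)^{d/2}=o(D_\la)$ domains.

For any other cube put $t_Q=\ell_Q^2\inf_Q(\la-V)$. If $\Om$ is assigned to $Q$, then $\Om\cap(1+\delta)Q$ has first Dirichlet eigenvalue at most $\ell_Q^{-2}(t_Q+C_\delta)$. By \eqref{gstar}, the number of such $\Om$ is at most
\[P\big((1+\delta)^2(t_Q+C_\delta)\big)\le(\gamma_d^*+C\delta)N_0(t_Q)+C_\delta .\]
Dirichlet bracketing gives $\sum_QN_0(t_Q)\le N(\la)$.

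It remains to count the cubes that receive a domain. By \eqref{assign}, $\la-V+\Gamma$ is positive at some $x\in2Q$. Since $\Gamma=o(|x|^{sa})$, this forces $|x|\le C_\delta\La^{1/a}$. The number of these cubes is therefore at most
\[C\int_{|x|\le C_\delta\La^{1/a}}r^{-d}\le C_\delta\La^{\frac da(1+\frac{sc}3)}=C_\delta\La^{d\kappa/a}D_\la .\]
Renaming $\delta$ finishes the proof.
\end{proof}

\subsection{Completing the proof}\label{sec33}

Let $S$ be the cube of half-side $t=\eps_1\La^{1/b}$ centered at $(2t,0,\dots,0)$. If $\eps_1$ is small, then $\la-V\ge|\la|/2$ on $S$ for large $\La$. Dirichlet bracketing gives $N(\la)\ge C^{-1}D_\la$.

If $\kappa<0$, then $\sigma>0$ and the error in Lemma \ref{lemcount} is $o(N(\la))$. As $N(\la_n)<n$ and $\delta$ is arbitrary, Theorem \ref{thm1} follows, with Lemma \ref{lemgap} giving $\gamma_d^*<\gamma_d$.

\section{The nodal deficiency}\label{sec4}

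\subsection{A local estimate}

Let $Q_t=(-t,t)^d$, write $\|\cdot\|_t=\|\cdot\|_{Q_t}$, and put $W=\la-V$. Fix $\eps\in(0,\frac1{10})$ and $p\ge1$. We consider the following conditions on an eigenfunction $f$:
\begin{enumerate}
\item[(H1)] $|W-1|\le\eps$ on $Q_L$;
\item[(H2)] $\mu(f)\le L^p$;
\item[(H3)] $\|f\|_B\ge\exp(-L^p)\|f\|_L$ for every ball $B\subset Q_L$ of radius $r_0$.
\end{enumerate}
For a set $J$ of nodal domains, let $\mathcal E_J$ be the span of the $f_\Om$ with $\Om\notin J$. The next lemma is the heart of Theorem \ref{thm3}. It is proved in Appendix \ref{appB}.

\begin{lemma}\label{lemkey}
Assume (H1)--(H3) and $L\ge L_0(d,\eps,p)$. There is a nonempty set $J$ of nodal domains with $\#J\le(\gamma_d+C(d)\eps)\mathcal W_d|Q_L|$ such that
\[\|u\|_{(1-2\eps)L}\le L^{-1}\|(\Delta+W)u\|_{H^{-1}(Q_L)}\qquad\text{for all }u\in\mathcal E_J .\]
\end{lemma}

\subsection{Construction of test functions}

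We call a cube \emph{good of size $L$} if a translation and a dilation map it to $Q_L$ and the transformed data satisfy (H1)--(H3). A dilation by the factor $\sqrt\tau$ replaces $W$ by $W/\tau$.

\begin{proposition}\label{propdef}
There are $\eps,c_0>0$, depending only on $d$, such that for every $p$ the following holds. If $f$ has finitely many disjoint good cubes, of sizes $L_i\ge L_1(d,p)$, then
\[N(\la)\ge\mu(f)+c_0\sum_iL_i^d .\]
\end{proposition}

\begin{proof}
First consider one cube, rescaled to $Q_L$, and take $J$ from Lemma \ref{lemkey}. Let $\mathcal F$ be spanned by the Dirichlet eigenfunctions of $-\Delta$ on $Q_{(1-3\eps)L}$ with eigenvalue below $1-2\eps$. For $g\in\mathcal F$ we have $q(g)\le-\eps\|g\|_L^2$ and $\|g\|_{H^1}\le2\|g\|_L$. Since $\gamma_d<1$, we can fix $\eps$ so that $\dim\mathcal F-\#J\ge c_0L^d$ for large $L$.

For $u\in\mathcal E_J$, let $Tu\in H^1_0(Q_L)$ represent the functional $q(\cdot,u)$ in the $H^1$ inner product. Its norm is $\|(\Delta+W)u\|_{H^{-1}(Q_L)}$. By \eqref{ims}, the norm of $u$ in $H^1(Q_{(1-3\eps)L})$ is at most $C\|u\|_{(1-2\eps)L}$. Lemma \ref{lemkey} therefore gives
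\[|q(g,u)|\le CL^{-1}\|g\|_L\,\|Tu\|_{H^1}\qquad(g\in\mathcal F,\ u\in\mathcal E_J).\]
So $Tu\mapsto-q(g,u)$ is a well-defined functional on $T\mathcal E_J$. Let $h(g)\in T\mathcal E_J$ represent it. Then $h$ is linear, $\|h(g)\|_{H^1}\le CL^{-1}\|g\|_L$, and $q(g+h(g),u)=0$ for all $u\in\mathcal E_J$. For large $L$,
\[q(g+h(g))\le(-\eps+CL^{-1})\|g\|_L^2<0\qquad(g\ne0).\]
We have obtained a subspace of $H^1_0(Q_L)$, of dimension $\dim\mathcal F$, on which $q$ is negative definite and which is $q$-orthogonal to $\mathcal E_J$.

Do this in each cube. Let $\mathcal G$ be the sum of the resulting spaces, and now let $J$ be the union of the discarded sets. Then $q\le0$ on $\mathcal G\oplus\mathcal E_J$, with equality only on $\mathcal E_J$. If this space had dimension greater than $N(\la)$, it would contain some $u\ne0$ orthogonal to all eigenfunctions with eigenvalue below $\la$. Then $q(u)=0$, so $u$ would be an eigenfunction lying in $\mathcal E_J$. This is impossible, since $u$ vanishes on the domains in $J$. Hence $N(\la)\ge\dim\mathcal G+\mu(f)-\#J$.
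\end{proof}

\subsection{Completing the proof}

\begin{lemma}\label{lemlower}
Under the hypotheses of Theorem \ref{thm3}, let $f$ be a normalized eigenfunction with $\La$ large. Then $\mu(f)\le\La^C$, and $\|f\|_{B(x,1/\La)}\ge\exp(-\La^C)$ whenever $|x|\le\La^{1/b}$ and $\operatorname{dist}(x,X)\ge1$.
\end{lemma}

\begin{proof}
In Case A, \eqref{formbd} gives $H_V\ge C^{-1}(-\Delta+|x|^a)-C$. By Neumann bracketing,
\begin{equation}\label{Nupper}
N(\la)\le C\la^{d/2+d/a}.
\end{equation}
In Case B, bracketing with unit cubes gives $N(\la)\le C\La^{d/a}$. Courant's theorem now bounds $\mu(f)$.

At least $3/4$ of the mass of $f$ lies in $|x|\le C\La^{1/a}$. In Case A this follows from $\int|x|^af^2\le C\la$. In Case B, apply \eqref{ims} to $f$ with a cutoff vanishing on $B(0,R)$ and equal to $1$ outside $B(0,2R)$. For $R=C\La^{1/a}$ this gives $\int_{|x|>2R}f^2\le C/(|\la|R^2)=o(1)$.

Also $\|f\|_{H^1}\le\La^C$. By Sobolev's inequality, at most $1/4$ of the mass lies within $\La^{-C}$ of $X$. So there is a ball $B'$ of radius $\La^{-C}$, contained in $B(0,\La^C)$, with $8B'\cap X=\emptyset$ and $\|f\|_{B'}\ge\La^{-C}$.

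Join $B_0=B(x,1/\La)$ to $B_k=B'$ by $k\le C\log\La$ balls with $B_{i+1}\subset2B_i$ and $8B_i\cap X=\emptyset$, letting the radii grow and then shrink geometrically. The balls can be taken in $B(0,\La^C)$, with radii at least $\La^{-C}$. Then $|V-\la|\le\La^C$ on each $4B_i$, and \eqref{3ball} yields
\[\La^{-C}\le\exp(\La^C)\,\|f\|_{B_0}^{\alpha^k}.\]
Since $\alpha^k\ge\La^{-C}$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
We use the cube $S$ of Section \ref{sec33}, of half-side $t=\eps_1\La^{1/b}$.

In Case A, take $\eps_1$ so small that $|V|\le\eps\la$ on $S$. Dilation by $\sqrt\la$ gives (H1) with $L=\eps_1\la^{1/2+1/b}$, and $L^d\asymp D_\la$.

In Case B, we have $c-b\le1$. Divide $S$ into equal cubes of side $\asymp\eps_2t^{c-b}$. On each of them $V$ oscillates by at most $C\eps_2t^{-b}$, which is less than $\eps|\la|/2$ for small $\eps_2$. Dilate each cube by $\sqrt\tau$, where $\tau\ge|\la|/2$ is the value of $\la-V$ at its center. Then (H1) holds, with $L_i\ge C^{-1}\La^{c/b-3/2}$ and $\sum L_i^d\ge C^{-1}D_\la$.

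In both cases the sizes exceed a fixed positive power of $\La$. By Lemma \ref{lemlower}, (H2) and (H3) hold with a fixed $p$. Proposition \ref{propdef} concludes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
The potential of Theorem \ref{thm4}(i) belongs to every class B with the same $b$ and with $c\le3b/2$. So all the ``only if'' statements follow from Theorems \ref{thm2} and \ref{thm4}(i).

By Theorems \ref{thm1} and \ref{thm3}, it remains to prove (ii) when $\kappa=0$. If $a<b$, then $\sigma>0$, and Lemma \ref{lemcount} gives $\mu(f_n)\le\theta n+CD_{\la_n}$ with $\theta<1$. If $a=b$, then $\sigma\le0$, so we are in Case A, and the same bound follows from \eqref{Nupper}. By Theorem \ref{thm3}, $\mu(f_n)\le\theta n+C(n-\mu(f_n))$. Thus $\limsup\mu(f_n)/n\le(\theta+C)/(1+C)<1$.
\end{proof}

\section{Failure of Pleijel's bound for \texorpdfstring{$\kappa\ge0$}{nonnegative kappa}}\label{sec5}

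\subsection{Construction of the wells}

\begin{lemma}\label{lemwell}
Let $B$ be the unit ball. There is a smooth function $w$, equal to $1$ outside a compact subset of $B$ and having $\frac12B$ as a stable nodal domain, such that $U=\Delta w/w$ is smooth and $q_w$ has index at most $1$ on $H^1(B)$.
\end{lemma}

\begin{proof}
Take a smooth radial $w_1$, equal to $1$ for $|x|\ge\frac34$, which vanishes only on $|x|=\frac12$ and is harmonic near that sphere. Apply Lemma \ref{lemmult}(i) with $G=B\cap\{w_1\ne0\}$, which has two components. We get $w=\omega_kw_1$ such that $q_w$ has nonpositive index at most $2$. As $w$ lies in the kernel of $q_w$, the index is at most $1$.
\end{proof}

Fix a class as in Definition \ref{cases}, and fix $A\ge1$. The potential $V_*=s\jx^{sb}$ belongs to this class. For $\rho$ large, put
\[R=A\rho,\qquad x_0=(100R,0,\dots,0),\qquad h=s\rho^{sa},\qquad D=D_h=\rho^{d(sa/2+a/b)}.\]

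\begin{proposition}\label{propwells}
Let $V_0$ be smooth and equal to $V_*$ outside a compact set. For all large $\rho$ there is a smooth $V$, equal to $V_0$ outside $B(x_0,20R)$, with the following properties.

On this ball, $V$ obeys the bounds of the class with constants independent of $\rho$ and $V_0$. Moreover, $H_V$ has a simple eigenvalue $\la_n\sim h$ whose eigenfunction has $m$ stable nodal domains, where
\[m\ge C^{-1}A^d\rho^{d\kappa}D,\qquad n\le m+CD .\]
Here $C$ is independent of $A$, $\rho$ and $V_0$.
\end{proposition}

\begin{proof}
Write $B_t=B(x_0,tR)$.

\emph{Step 1: a plateau.} Let $V_1=(1-\chi)V_0+\chi h$, where $\chi$ is a cutoff at scale $R$, equal to $1$ on $B_{10}$ and supported in $B_{20}$. On $B_{20}$ we have $h\le V_1\le V_*$ and $|\nabla V_1|\le C_AR^{\max(sa,sb)-1}\le C_AR^{sc}$. So the bounds of the class hold there.

Outside the cube $Q^0=(-\rho^{a/b},\rho^{a/b})^d$ we have $V_1\ge h$. On $Q^0$ there are at most $CD$ Neumann eigenvalues below $h$. In Case A this is immediate, and in Case B it follows by cutting $Q^0$ into dyadic shells. Hence $H_{V_1}$ has at most $CD$ points of spectrum below $h$. We can thus choose $T\in[\log^2R,2\log^2R]$ so that
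\[\la=h-\tau,\qquad\tau=T^2/R^2,\]
is at distance at least $R^{-C}$ from the spectrum of $H_{V_1}$.

\emph{Step 2: an eigenfunction that is constant on $B_1$.} Let $\Phi$ be the decaying fundamental solution of $-\Delta+\tau$ with pole $x_0$. Let $\chi_1$ be a cutoff equal to $1$ on $B_8$ and supported in $B_9$. The function $e=(H_{V_1}-\la)(\chi_1\Phi)-\delta_{x_0}$ has $L^2$ norm at most $R^Ce^{-8T}$. The same bound then holds for $\psi=(H_{V_1}-\la)^{-1}e$.

Since $\Delta\psi=\tau\psi$ in $B_8$, we get $|\psi|\le R^Ce^{-8T}$ on $B_4$, whereas $\Phi\ge R^{-C}e^{-4T}$ there. So $\phi=\chi_1\Phi-\psi$ solves $(H_{V_1}-\la)\phi=0$ away from $x_0$ and is positive on $B_4\setminus\{x_0\}$.

Normalize $\phi$ to be $1$ at one point of $B_3\setminus B_1$. Harnack's inequality and interior estimates at scale $\tau^{-1/2}$ give, on this annulus,
\[|\nabla^k\log\phi|\le C\tau^{k/2}\quad(k=1,2,3),\qquad|\log\phi|\le CT .\]
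Let $\chi_2$ be a cutoff equal to $0$ on $B_1$ and to $1$ outside $B_2$. Put $F=\exp(\chi_2\log\phi)$ in $B_3$ and $F=\phi$ outside. Then $F$ is an eigenfunction, with eigenvalue $\la$, of the potential $V_2=\la+\Delta F/F$. This potential equals $V_1$ outside $B_2$. In $B_3$ it satisfies $|V_2-\la|\le C\tau$ and $|\nabla V_2|\le C\tau^{3/2}$. In $B_1$ we have $F=1$ and $V_2=\la$.

\emph{Step 3: the wells.} Let $\eta=\eps_0\rho^{\min(sa,2sc/3)}$, where $\eps_0$ is fixed and $\eps_0\|U\|_\infty\le\frac14$. The exponent exceeds $-2$, so $\tau=o(\eta)$. Let $G\subset B_1$ be the cube with center $x_0$ and half-side $R/d$. It contains $m$ disjoint balls $B(z,\eta^{-1/2})$, with
\[m\ge C^{-1}R^d\eta^{d/2}=C^{-1}A^d\rho^{d\kappa}D,\]
after changing $C$. In each ball, replace $F$ by $w(\sqrt\eta(x-z))$ and $V_2$ by $\la+\eta U(\sqrt\eta(x-z))$. Call the new potential $V$. The new $F$ is an eigenfunction of $H_V$ with $m$ stable nodal domains. In $B_3$ we have $|V-h|\le|h|/2$ and $|\nabla V|\le C\rho^{sc}$, so the bounds of the class hold.

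\emph{Step 4: the index.} Cover $B_3$ by a bounded number of non-overlapping translates of $G$, including $G$ itself. Impose Neumann conditions on these cubes and on $Q^0$. By Lemma \ref{lemwell}, $G$ contributes at most $m$ to the index of $q$. Each other translate contributes at most $CT^d$, and $Q^0$ contributes at most $CD$. Elsewhere $V>\la$. Hence $N(\la)\le m+CD$.

Finally, apply Lemma \ref{lemmult}(ii), with $g$ supported in $B_1\setminus\overline G$ and $t$ small, to make $\la$ simple.
\end{proof}

\subsection{Completing the proof}\label{sec52}

Start from $V_*$ and apply Proposition \ref{propwells} repeatedly, along a sequence $\rho_k\to\infty$. All the potentials obtained obey the bounds of the class with the same constants. In particular, they exceed $\la+|\la|/2$ outside a ball depending only on $\la$, for each eigenvalue $\la$ that we construct.

Choose $\rho_{k+1}$ so large that all later modifications lie outside the earlier ones and outside the ball given by Lemma \ref{lemstab} for stage $k$, with $\delta=|\la|/2$. The limiting potential is smooth and belongs to the class. It has indices $n_k\to\infty$ with
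\[\frac{\mu(f_{n_k})}{n_k}\ge\frac1{1+CA^{-d}\rho_k^{-d\kappa}},\qquad n_k-\mu(f_{n_k})\le CD_{\la_{n_k}} .\]
The first bound proves Theorem \ref{thm2}; when $\kappa=0$, take $A$ large. The second holds for all exponents and shows that the order in Theorem \ref{thm3} is optimal.

\section{Infinitely many Courant-sharp eigenvalues}\label{sec6}

\subsection{Potentials vanishing at infinity}

The building block is given by the next lemma, proved in Appendix \ref{appC}.

\begin{lemma}\label{lemcell}
Let $B$ be the unit ball and $Q=(-2,2)^d$. There are $U\in C_c^\infty(B)$, $U\le0$, and $\delta>0$ such that, whenever $|w|\le\delta$ on $Q$, the operator $-\Delta+U+w$ has the following properties.
\begin{enumerate}
\item[(i)] Its second Neumann eigenvalue on $Q$ is positive. On $B$, its first Dirichlet eigenvalue is negative and its second is positive.
\item[(ii)] If $u,u'\in H^1(B)$ are annihilated by it, and their traces are nonnegative with product zero, then $\int_B\nabla u\cdot\nabla u'+(U+w)uu'\le0$.
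\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm4}(i)]
Fix an integer $K$ with $K^2\ge2(\|U\|_\infty+\delta)/\delta$, and put $\ell_k=K^k$. Since $2/b>1$, for $k\ge k_0$ we can choose increasing $R_k\asymp\ell_k^{2/b}$ that are multiples of $4\ell_{k+1}$. Let $S_k=(-R_k,R_k)^d$ and $S_{k_0-1}=\emptyset$. Tile $S_k\setminus S_{k-1}$ by \emph{cells} of side $4\ell_k$. On a cell with center $z$ and side $4\ell$, set
\[V(x)=\ell^{-2}U\Big(\frac{x-z}\ell\Big)-\delta'\jx^{-b}.\]
Here $\delta'>0$ is so small that $\delta'\jx^{-b}\le\frac\delta2\ell^{-2}$ on every cell. As $\ell\asymp\jx^{b/2}$, this smooth potential is in Case B with $a=b$ and $c=3b/2$.

Let $m$ be the number of cells in $S_k$. We show that $\la=\la_{m+1}$ is Courant-sharp. Outside $S_k$ we have $V\ge-\frac\delta2\ell_k^{-2}$. Neumann bracketing and Lemma \ref{lemcell}(i) give $-\frac\delta2\ell_k^{-2}\le\la<0$. So, after rescaling, Lemma \ref{lemcell} applies to $H_V-\la$ in each of the $m$ cells. Let $B_1,\dots,B_m$ be the corresponding balls.

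Let $\mathcal X$ be the space of $u\in H^1(\R^d)$ that solve $(H_V-\la)u=0$ in every $B_i$. Then $H^1(\R^d)$ is the $q$-orthogonal direct sum of $\mathcal X$ and the spaces $H^1_0(B_i)$. Each $H^1_0(B_i)$ contributes $1$ to the index of $q$, which is at most $m$. Hence $q\ge0$ on $\mathcal X$.

Let $f=f_{m+1}$, with the sign chosen so that $f>0$ somewhere outside the closed balls. Let $f^\pm\in\mathcal X$ agree with $\max(\pm f,0)$ outside the balls. Then $f=f^+-f^-$, and Lemma \ref{lemcell}(ii) gives
\[q(f^++f^-)=q(f)+4q(f^+,f^-)\le0 .\]
So $f^++f^-$ minimizes $q$ on $\mathcal X$, and therefore lies in the kernel of $H_V-\la$. The same is then true of $f^-$, which vanishes on an open set and must be zero. Thus $f\ge0$ outside the balls.

Inside each $B_i$, $f$ takes a negative value. Otherwise it would be a positive solution there, which is incompatible with a negative Dirichlet eigenvalue. So $f$ has at least $m$ negative nodal domains and a positive one.
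\end{proof}

\subsection{Potentials growing at infinity}

\begin{proposition}\label{propext}
Let $V_0$ be smooth, $B=B(0,R)$ and $\la\in\R$, with $V_0\ge\la$ near $\partial B$. There is a smooth potential $V\to+\infty$, equal to $V_0$ on $B$ and at least $\la-1$ outside $B$, such that $\la=\la_n$ is a simple eigenvalue of $H_V$ whose eigenfunction has $n-1$ stable nodal domains.
\end{proposition}

\begin{proof}
\emph{Step 1: a solution with many nodal sheets.} In this step $q$ is the form of $H_{V_0}-\la$ on $B$, and $x=(x_1,x')$. Choose distinct $t_i\in(-R,R)$ and smooth functions $h_i>0$ so that the functionals
\[I_i(g)=\int g(t_i,x')h_i(x')\,dx',\qquad i\ge1,\]
have no common zero in $H^1_0(B)$ other than $0$. For instance, take the $h_i$ from a countable family with dense span, using each member for a dense set of $t_i$. There is $k$ such that
\begin{equation}\label{coerc}
g\in H^1_0(B)\setminus\{0\},\quad\max_{i\le k}|I_i(g)|\le k^{-1}\|g\|_{H^1}\quad\Longrightarrow\quad q(g)>0 .
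\end{equation}
Indeed, $L^2$-normalized counterexamples would be bounded in $H^1$, and a weak limit would be a nonzero common zero of the $I_i$.

For small $\delta$ and $i\le k$, solve $(H_{V_0}-\la)\phi_i=0$ in the cylinder $\{|x_1-t_i|<\delta,\ |x'|<4R\}$ with boundary values $(x_1-t_i)h_i(x')$. By the maximum principle in narrow domains, $\phi_i-(x_1-t_i)h_i=O(\delta^3)$. The gradient of this difference is $O(\delta^2)$ on $K_i=\{|x_1-t_i|\le\delta/2,\ |x'|\le3R\}$.

The Lax--Malgrange theorem \cite{Lax,Mal} says that a solution near a compact set $K\subset5B$, with $5B\setminus K$ connected, is a limit in $C^1(K)$ of solutions in $5B$. It gives a solution $\phi$ in $5B$ within $\delta^3$ of $\phi_i$ in $C^1(K_i)$ for all $i\le k$. It also gives finitely many solutions with no common zero in $\overline{2B}$. By adding a small generic combination of these, we may assume that $\phi(0)\ne0$ and that $0$ is a regular value of $\phi$ on $2B$ and of $\phi|_{\partial B}$.

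In $K_i$ the zero set of $\phi$ is a graph $x_1=\psi_i(x')=t_i+O(\delta^3)$, on which $\nabla\phi=h_ie_1+O(\delta)$. Put $\phi^{(i)}=\phi\mathbf 1_{\{x_1>\psi_i\}}$ on $2B$. For $g\in H^1_0(B)$, Green's formula gives
\[q(g,\phi^{(i)})=-\int_{\{x_1=\psi_i\}}g\,|\nabla\phi|=-I_i(g)+O(\delta)\|g\|_{H^1}.\]
Fix $\delta$ small. By \eqref{coerc},
\begin{equation}\label{pos}
q(g)>0\text{ for every nonzero }g\in H^1_0(B)\text{ that is $q$-orthogonal to }\phi^{(1)},\dots,\phi^{(k)}.
\end{equation}

\emph{Step 2: extension by reflection.} Take $R'\in(R,2R)$ so close to $R$ that $V_0\ge\la$ for $R\le|x|\le R'$ and that $\{\phi=0\}$ is transverse to the spheres in this shell. The nodal pattern in the shell is then a product. Let $p$ be a smooth function with $p(r)=r$ near $[0,R]$, which increases to $p(r_1)=R'$ and then decreases to $0$ at infinity, with $p'\ne0$ except at $r_1$. Put
\[\pi(x)=p(|x|)\frac x{|x|},\qquad F_0=\phi\circ\pi .\]
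The zero set $Z$ of $F_0$ is compact, and $\nabla F_0\ne0$ on $Z$. Let $G_1,\dots,G_l$ be the components of $\{F_0\ne0\}\setminus\overline B$.

Each component of $\{\phi\ne0\}$ in $\overline{B(0,R')}$ has a connected mirror copy in $\{|x|\ge r_1\}$. By the product structure, every $G_j$ contains such a copy. On the other hand, $\pi$ maps each nodal domain of $F_0$ into a single component. So each nodal domain of $F_0$ contains at most one $G_j$. By stretching $p$ on $(r_1,\infty)$, we may also assume that each $G_j$ contains a ball with $\la_1^D\le\frac12$.

Next let $F_1=F_0\exp(\alpha F_0+\beta F_0^2)$, where $\alpha$ and $\beta\ge0$ are smooth with compact support outside $\overline B$. On $Z$ we have $\Delta F_1=\Delta F_0+2\alpha|\nabla F_0|^2$. Since $\Delta F_0=0$ on $Z$ near $\overline B$, we can choose $\alpha$ so that $\Delta F_1=0$ on all of $Z$. Then $\Delta F_1/F_1$ is smooth.

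The term containing $\beta$ adds $6\beta|\nabla F_0|^2$ to this quotient on $Z$, and near $\partial B$ the quotient is $V_0-\la\ge0$. So we can choose $\beta$ to make it nonnegative on $Z\setminus B$. Finally, we alter $F_1$ far away, without creating zeros, so that it equals $\pm e^{-|x|^2}$ near infinity. Then
\[\mathcal K=\{x\notin B:\Delta F_1/F_1\le-1\}\]
is a compact subset of $G=\bigcup_jG_j$.

\emph{Step 3: a bound on the index.} Let $n=\mu(F_1)$, and let $\mathcal E$ be the span of the nodal pieces of $F_1$. Each $\phi^{(i)}|_B$ is the restriction of an element of $\mathcal E$. Let $Y$ be a space on which $q_{F_1}\le0$, consisting of functions $u$ with $u/F_1$ constant on each $G_j$. We claim that $\dim Y\le n$.

By Step 2, each $u\in Y$ can be written $u=e+g$ with $e\in\mathcal E$ and $g\in H^1_0(B)$. Suppose $u$ is $q_{F_1}$-orthogonal to $\mathcal E$. Then so is $g$, and $q(g)=q_{F_1}(u)\le0$. By \eqref{pos}, $g=0$. Hence the map $Y\to\mathcal E^*$, $u\mapsto q_{F_1}(u,\cdot)$, has kernel $Y\cap\mathcal E$. By the Cauchy--Schwarz inequality for $-q_{F_1}$ on $Y$, its image annihilates $Y\cap\mathcal E$. Thus $\dim Y\le\dim\mathcal E=n$.

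\emph{Step 4: the potential.} Take a large connected open set $G_j'\Subset G_j$ containing $\mathcal K\cap G_j$ and the ball found in Step 2. Extend its positive Dirichlet ground state by zero and mollify it. This gives $\zeta_j\in C_c^\infty(G_j)$ with $\zeta_j\ge0$, $\zeta_j>0$ on $\overline{G_j'}$ and $\Delta\zeta_j\ge-\frac12\zeta_j$. Put
\[F=\omega F_1,\qquad\omega=1+t\sum_j\zeta_j/|F_1|,\qquad V=\la+\Delta F/F .\]
On $G$ we have
\[(\Delta+1)|F|\ge(\Delta+1)|F_1|+\frac t2\sum_j\zeta_j .\]
The right side is nonnegative off $\mathcal K$, and also on $\mathcal K$ when $t$ is large. So $V\ge\la-1$ outside $B$. Clearly $V=V_0$ on $B$ and $V\to+\infty$.

Let the $G_j'$ exhaust the $G_j$, and let $t$ grow fast enough that $\omega\to\infty$ locally uniformly on $G$. By Step 3 and Lemma \ref{lemmult}(i), $H_V$ eventually has at most $n$ eigenvalues in $(-\infty,\la]$. Since $\mu(F)=n$, Courant's theorem shows that $\la=\la_n$ is simple. All nodal domains of $F$ except the unbounded one are stable.
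\end{proof}

\begin{proof}[Proof of Theorem \ref{thm4}(ii)]
Start with $V_0=|x|^2$. Given $V_{k-1}$, apply Proposition \ref{propext} with $\la=2k$ and a large ball $B_k$ to obtain $V_k$. We take $B_k\supset2B_{k-1}$, with $V_{k-1}\ge2k$ outside $\frac12B_k$. For $k\ge2$ we also require that $B_k$ contain the ball given by Lemma \ref{lemstab} for $V_{k-1}$, its eigenvalue $2k-2$, and $\delta=1$.

The limit $V$ is smooth, equals $V_k$ on $B_{k+1}$, and is at least $2k+1$ outside $B_{k+1}$. By Lemma \ref{lemstab}, $H_V$ has a Courant-sharp eigenvalue within $1$ of $2k$ for every $k$.
\end{proof}

\appendix

\section{Proofs of the preliminary lemmas}\label{appA}

\begin{proof}[Proof of Lemma \ref{lemgap}]
By \eqref{fk}, $\gamma_d^*\le\gamma_d$. Suppose equality holds, and put $v=K_d^{d/2}$. Then there are arbitrarily large cubes $Q$ containing $k=(1-o(1))|Q|/v$ disjoint open sets with $\la_1^D\le1$. Each has volume at least $v$, so all but $o(k)$ of them have volume $v+o(1)$.

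The quantitative Faber--Krahn inequality \cite{BDV} states that
\[|\Om|^{2/d}\la_1^D(\Om)\ge K_d+C^{-1}\inf\big\{|\Om\triangle B|^2/|B|^2:B\text{ a ball},\ |B|=|\Om|\big\}.\]
So each of these sets differs from a ball of volume $v$ by a set of measure $o(1)$. Any two of the balls overlap in measure $o(1)$, so they become disjoint when shrunk by a factor $1-o(1)$. They lie within a bounded distance of $Q$. We obtain packings by equal balls with density tending to $1$, which is impossible for $d\ge2$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lemremez}]
We use the following result \cite[Lemma 4.2 and the remark after it]{LM}. Let $\operatorname{div}(A\nabla v)=0$ in $20dQ$, where $Q$ is a unit cube and $A$ is symmetric, uniformly elliptic and Lipschitz. For $E\subset Q$ of positive measure,
\[\sup_Q|v|\le C\sup_E|v|\,\Big(\frac C{|E|}\Big)^{C(\mathcal N+1)},\qquad\mathcal N=\log\frac{\sup_{2Q}|v|}{\sup_Q|v|},\]
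where $C$ depends on $d$ and on the ellipticity and Lipschitz constants. Solving for $\sup_Q|v|$ gives
\[\sup_Q|v|\le C(\sup_E|v|)^\theta(\sup_{2Q}|v|)^{1-\theta},\qquad\theta=\frac1{C\log(2/|E|)}.\]

Suppose first that $\eta=0$. Since $B^*$ has radius at most $\frac14$, the equation has a solution $\phi\asymp1$ in $B^*$. Rescale so that $B$ is inscribed in a unit cube $Q$. Then $\phi$ is uniformly Lipschitz on $20dQ$, and $v=u/\phi$ solves $\operatorname{div}(\phi^2\nabla v)=0$. On a subset of $E$ of half its measure, $|u|\le(2/|E|)^{1/2}\|u\|_E$. Apply the inequality to this subset, and use $\sup_{2Q}|u|\le C\|u\|_{B^*}$ and $|E|^{-\theta}\le C$. This proves the lemma for $\eta=0$.

In general, there is $v\in H^1_0(B^*)$ with $(\Delta+W)v=(\Delta+W)u$ and $\|v\|_{B^*}\le C\eta$. Apply the first case to $u-v$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lemmult}]
We have the pointwise identity
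\[|\nabla(Fv)|^2+F\Delta F\,v^2=F^2|\nabla v|^2+\operatorname{div}(v^2F\nabla F).\]
Subtract it from the same identity for $\omega F$ and integrate, with $v=u/F$. This gives
\begin{equation}\label{conj}
q_{\omega F}(\omega u)=q_F(u)+\int(\omega^2-1)F^2|\nabla(u/F)|^2 .
\end{equation}

(i) Suppose the conclusion fails. Along a subsequence, the right side of \eqref{conj} is then nonpositive on spaces of dimension $n+1$. Their $L^2$-orthonormal bases are bounded in the form domain of $q_F$. So they subconverge, weakly there and strongly in $L^2$, to an orthonormal family. On its span $q_F\le0$, by lower semicontinuity. The last term of \eqref{conj} stays bounded, so $\nabla(u/F)=0$ on $G$ for all $u$ in this span. This contradicts the hypothesis.

(ii) By \eqref{conj}, the new form is equivalent to $q_t=q_F+tp$, where $p(u)=\int gF^2|\nabla(u/F)|^2\ge0$. Its index is finite and nonincreasing in $t$. Suppose the kernel of $q_t$ contains some $u\notin\R F$. Then $p(u)>0$, by unique continuation. If $Y$ is a maximal negative subspace for $q_t$, then $q_{t'}$ is negative definite on $Y\oplus\R u$ for every $t'<t$. So the index drops at $t$, and this can happen only finitely often.
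\end{proof}

\begin{proof}[Proof of Lemma \ref{lemstab}]
Consider any sequence of such potentials $\tilde V_i$, with $R_i\to\infty$. Compactly supported test functions give $\limsup_i\la_j(\tilde V_i)\le\la_j(V)$ for $j\le n$. The first $n$ normalized eigenfunctions of $H_{\tilde V_i}$ are bounded in $H^1$. By \eqref{ims}, their mass outside $B(0,t)$ is $O(t^{-2})$, uniformly in $i$.

Hence they subconverge, in $L^2$ and locally uniformly, to orthonormal eigenfunctions of $H_V$. The limiting eigenvalues must be $\la_1,\dots,\la_n$. By simplicity, the $n$-th eigenfunction converges to $\pm f_n$.

Each stable domain $\Om$ of $f_n$ has a thin bounded neighborhood on whose boundary $f_n$ has the sign opposite to its sign in $\Om$. Fix a point in each $\Om$, lying outside the other neighborhoods. For large $i$, these $m$ points lie in distinct bounded nodal domains of the perturbed eigenfunction. There is at least one more nodal domain, since that function does not vanish identically near infinity.
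\end{proof}

\section{Proof of Lemma \ref{lemkey}}\label{appB}

We normalize $\|f\|_L=1$. Constants may depend on $d$, $\eps$ and $p$, except in the bound on $\#J$.

\subsection{The discarded domains}

Put $k=\lfloor\eps^2L\rfloor$. Let $J_1$ consist of the nodal domains with
\[\|f_\Om\|_{(1-\eps)L}<2^k\|f_\Om\|_{(1-2\eps)L}.\]
For such $\Om$, the pigeonhole principle gives $t$ with $t+1/\eps\le L$ and $0<\|f_\Om\|_{t+1/\eps}\le2\|f_\Om\|_t$. Take $\chi$ equal to $1$ on $Q_t$ and to $0$ outside $Q_{t+1/\eps}$, with $|\nabla\chi|\le\eps$. Then \eqref{ims} gives $\la_1^D(\Om\cap Q_L)\le1+\eps+4\eps^2$. By \eqref{fk},
\[\#J_1\le(1+\eps+4\eps^2)^{d/2}\gamma_d\mathcal W_d|Q_L|.\]

For each $z\in\eps^{-1}\mathbb Z^d$ with $B(z,1)\subset Q_L$, select a nodal domain whose intersection with $B(z,r_0)$ has maximal measure. Let $J_0$ be the set of selected domains, so that $\#J_0\le2\eps^d|Q_L|$ for large $L$. The set $J=J_0\cup J_1$ has the required cardinality.

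Let $u=\sum c_\Om f_\Om\in\mathcal E_J$. Since the pieces have disjoint supports,
\begin{equation}\label{decay}
\|u\|_{(1-2\eps)L}\le2^{-k}\|u\|_{(1-\eps)L}.
\end{equation}
By (H2), $u$ vanishes on a set $E_z\subset B(z,r_0)$ of relative measure at least $L^{-p}$, namely on the selected domain and on the nodal set.

Assume that $\|(\Delta+W)u\|_{H^{-1}(Q_L)}\le1$, and put $M(t)=1+\|u\|_t$. We will prove
\begin{equation}\label{goal}
\log M((1-\eps)L)\le C\log^2L .
\end{equation}
By \eqref{decay} and homogeneity, this implies the lemma for large $L$.

\subsection{Propagation from the sets \texorpdfstring{$E_z$}{Ez}}

We claim that for $L/2\le t\le L$ and $0<r\le1$,
\begin{equation}\label{prop}
M(t-r)\le(CL/r)^dM(t)^{1-\theta(r)},\qquad\theta(r)=\frac{r^C}{C\log L}.
\end{equation}

Let $x\in Q_{t-r}$. Choose a lattice point $z$ with $B(z,1)\subset Q_t$ and $|z-x|\le C$. Lemma \ref{lemremez}, with $\eta=1$ and $E=E_z$, gives
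\[[u]_{B(z,r_0)}\le CM(t)^{1-\theta_0},\qquad\theta_0=\frac1{C\log L}.\]
The distance $\delta(y)$ to $\partial Q_t$ is concave on the segment $[z,x]$. It is at least $1$ at $z$ and at least $r$ at $x$. So we can pass from $z$ to $x$ by $j\le C\log(2/r)$ balls $B_i=B(y_i,r_0\min(1,\delta(y_i)))$ with $|B_i\cap B_{i+1}|\ge|B_{i+1}|/C$. They satisfy $B_i^*\subset Q_t$.

Lemma \ref{lemremez} gives $[u]_{B_{i+1}}/M(t)\le C([u]_{B_i}/M(t))^{\theta_1}$ for a fixed $\theta_1\in(0,1)$. Therefore
\[[u]_{B(x,r_0r)}\le CM(t)^{1-\theta_0\theta_1^j}.\]
Covering $Q_{t-r}$ by such balls proves \eqref{prop}.

\subsection{A lower bound for each nodal piece}

Put $r=1/(2\lfloor L^p\rfloor+2)$. We claim that
\begin{equation}\label{piece}
\|f_\Om\|_{B(x,r)}\ge\exp(-L^C)\qquad\text{for every nodal domain $\Om$ and }x\in\Om\cap Q_{L-1}.
\end{equation}
The argument is a growth lemma, similar to those used for the local asymmetry of nodal domains \cite{Man}.

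For $0<m\le1$, apply Lemma \ref{lemremez} to $f$, with $\eta=0$ and $E=\{|f|\le m\}\cap B(x,r_0)$. With (H3) it gives $\exp(-L^p)\le Cm^\theta$. Inserting the value of $\theta$, we find
\[|\{|f|\le m\}\cap B(x,r_0)|\le Cm^\nu,\qquad\nu=\frac1{CL^p}.\]

Let $m(t)=\sup_{B(x,t)}|f_\Om|$, which is positive for all $t>0$. Suppose that $m(r/2)\le1$. Since $\Delta|f_\Om|\ge-2|f_\Om|$, the local maximum principle gives, for $0<h<t\le r/2$,
\[m(t-h)\le Ch^{-d/2}\|f_\Om\|_{B(x,t)}\le Ch^{-d/2}m(t)^{1+\nu/2}.\]
So decreasing the radius by $h=Cm(t)^{\nu/d}$ at least halves $m$. Iterate this from $t=r/2$. The steps add up to at most $C\nu^{-1}m(r/2)^{\nu/d}$. If this were less than $r/2$, then $m$ would vanish at a positive radius. Hence $m(r/2)\ge(\nu r/C)^{d/\nu}\ge\exp(-L^C)$. One more use of the local maximum principle gives \eqref{piece}.

\subsection{Completing the proof}

The function $c_*(t)=\max\{|c_\Om|:\Om\cap Q_t\ne\emptyset\}$ is nondecreasing and takes at most $L^p$ values. So it is constant on some interval $[t-2r,t]\subset[L-2,L-1]$. For this $t$, the normalization of $f$ and \eqref{piece} give
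\[\|u\|_t\le c_*(t),\qquad\|u\|_{t-r}\ge c_*(t)\exp(-L^C).\]
Together with \eqref{prop}, this yields
\[M(t)\le\exp(L^C)M(t-r)\le\exp(L^C)M(t)^{1-\theta(r)}.\]
As $\theta(r)\ge L^{-C}$, we obtain the a priori bound $\log M(L-2)\le L^C$.

Now use \eqref{prop} with step $1$:
\[\log M(t-1)\le C\log L+\Big(1-\frac1{C\log L}\Big)\log M(t).\]
After $\lfloor\eps L\rfloor-2$ steps, starting at $t=L-2$,
\[\log M((1-\eps)L)\le C\log^2L+L^C\exp\Big(-\frac L{C\log L}\Big).\]
This proves \eqref{goal}. \qed

\section{Proof of Lemma \ref{lemcell}}\label{appC}

\subsection{Choice of the well}

Let $g=(d-1)^2/4$. Since $g>(d-2)^2/4$, the radial solutions of $\Delta y+g|x|^{-2}y=0$ oscillate. We can therefore find a radial $U_1\in C_c^\infty(\R^d\setminus\{0\})$, with $-g|x|^{-2}\le U_1\le0$, such that the radial solution of $\Delta y=U_1y$, $y(0)=1$, has exactly one zero, lying beyond the support of $U_1$. To do so, switch on the potential $-g|x|^{-2}$ and switch it off just before the first zero.

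Beyond its zero, $y$ is harmonic, $y'/y>0$, and $ry'(r)/y(r)\to0$ as $r\to\infty$. Put $U=\eps^{-2}U_1(x/\eps)$ with $\eps$ small, and $Y(x)=y(|x|/\eps)/y(1/\eps)$. Then $Y'(1)>0$ and $Y'(1)\to0$ as $\eps\to0$.

\subsection{Proof of (i)}

First let $w=0$. By Sturm's theorem, on radial functions in $B$ the first Dirichlet eigenvalue is negative and the second Neumann eigenvalue is positive.

Now let $u\in H^1(B)$ have zero mean on every sphere centered at $0$. Then
\begin{equation}\label{hardy}
(d-1)\int_B\frac{u^2}{|x|^2}\le\int_B|\nabla u|^2 .
\end{equation}
If $u$ also vanishes on $\partial B$, Hardy's inequality improves the constant $d-1$ to $d^2/4>g$. Apply this to $\zeta u$, where $\zeta$ is a radial cutoff equal to $1$ on the support of $U$ and to $0$ on $\partial B$, with $|\nabla\zeta|\le C/(|x||\log\eps|)$. Using \eqref{hardy} for the error, we get
\begin{equation}\label{nonrad}
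\int_B|U|u^2\le\Big(\frac{(d-1)^2}{d^2}+o(1)\Big)\int_B|\nabla u|^2\qquad(\eps\to0).
\end{equation}

So for small $\eps$ the second Neumann eigenvalue on $B$ is positive, and hence so is the second Dirichlet eigenvalue. On $Q$ the form is that on $B$ plus $\int_{Q\setminus B}|\nabla u|^2$, so it is again positive definite on a subspace of codimension one. For fixed $\eps$, all these strict inequalities persist when $\delta$ is small.

\subsection{Proof of (ii)}

Assume $\delta\le1$ and that neither trace is zero. Write $e_w(u,v)=\int_B\nabla u\cdot\nabla v+wuv$. Let $v,v'>0$ solve $(-\Delta+w)v=0$ in $B$ with the same traces as $u,u'$. By homogeneity we may assume $v(0)=v'(0)=1$. Let $G_w$ be the Dirichlet inverse of $-\Delta+U+w$ on $B$. Then $u=v-G_w(Uv)$, and the integral in (ii) equals
\[e_w(v,v')+T_w(v,v'),\qquad T_w(v,v')=\int U\,\big(v-G_w(Uv)\big)\,v'.\]

The function $\xi=\min(v,v')$ lies in $H^1_0(B)$, and $(v-\xi)(v'-\xi)=0$. Expanding $e_w(v-\xi,v'-\xi)=0$ gives
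\[e_w(v,v')=-e_w(\xi,\xi)\le-\|\xi\|_B^2\le-c_1,\]
where $c_1>0$ depends only on $d$, by Harnack's inequality.

It remains to arrange that $T_w\le c_1$. For $w=0$, write $v=1+\tilde v$ and $v'=1+\tilde v'$. The functions $\tilde v,\tilde v'$ have zero spherical means and are $O(|x|)$ on $\frac12B$, uniformly. By symmetry, $T_0(v,v')=T_0(1,1)+T_0(\tilde v,\tilde v')$. The first term is $\int UY=|\partial B|\,Y'(1)=o(1)$. By \eqref{hardy} and \eqref{nonrad}, the second is at most
\[\int|U\tilde v\tilde v'|+C\big\||x|U\tilde v\big\|_B\big\||x|U\tilde v'\big\|_B\le C\eps^d .\]
Fix $\eps$ so that $T_0\le c_1/2$ for all positive harmonic $v,v'$ with $v(0)=v'(0)=1$.

As $\|w\|_\infty\to0$, we have $G_w\to G_0$ in norm, and the normalized positive solutions subconverge locally uniformly in $B$ to such harmonic functions. Hence $T_w\le c_1$ when $\delta$ is small. \qed

\end{document}
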